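\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\outdeg}{outdeg}

\begin{document}

\title[Right angles and trees for 5-connected triangulations]{Right angles and trees for 5-connected planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusy has shown that the triangulations of the pentagon without separating 3-cycle or 4-cycle are in bijection with the leg-balanced 5-regular plane trees. We give a short proof, which works on the triangulation itself and uses only the Euler relation, the Jordan curve theorem and Hall's marriage theorem. The corners receive formal non-obtuse angles, whose sum around an inner vertex is slightly more than $2\pi$. A shortest-path computation makes every inner edge the left side of a right angle. A counting argument then exhibits the tree: its legs are the right angles and its inner edges are the hypotenuses.
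\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Planar triangulations that are 3-connected or 4-connected were counted by Tutte~\cite{Tut62}. His formulas have since been explained by bijections with plane trees~\cite{PS06,FPS08,Fus09}, in which the map is recovered from the tree by closure operations of the kind introduced by Schaeffer~\cite{Sch98}. The 5-connected triangulations were counted much later, by Gao, Wanless and Wormald~\cite{GWW01}, and a tree model for them was only found recently, by Fusy~\cite{Fus25}.

That model encodes the \emph{5c-triangulations} of~\cite{BFL23}, the simple triangulations of the pentagon in which no 3-cycle or 4-cycle is separating. One obtains such a map, for instance, by removing a vertex of degree~$5$ from a 5-connected triangulation. On the other side are unrooted plane trees. Their non-leaf vertices are called \emph{nodes}, and an edge is an \emph{inner edge} if it joins two nodes and a \emph{leg} otherwise. A tree is \emph{5-regular} if its nodes have degree $5$. It is \emph{leg-balanced} if each inner edge has exactly one half-edge that is followed by a leg, in clockwise order around its node. We give a new proof of the main result of~\cite{Fus25}.

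\begin{theo}[Fusy]\label{theo:main}
For every $n\geq 1$, the 5c-triangulations with $n+5$ vertices are in explicit bijection with the leg-balanced 5-regular plane trees with $n$ nodes.
\end{theo}

The proof in~\cite{Fus25}, which is the only earlier one that we know of, takes place in the angular quadrangulation of the map and combines four previous results: the existence and co-accessibility of certain orientations~\cite[Sec.~12]{BFL-GS}, the lattice of orientations with prescribed outdegrees~\cite{Fel04}, the canonical spanning tree of a minimal orientation~\cite{Ber07}, and the master bijection of~\cite{BF12}. A separate analysis is then needed to recognize the trees that come from triangulations, because the master bijection does not record vertex degrees. The proof below uses none of these results and needs no such analysis. It produces the same bijection (Remark~\ref{rk:same}).

The idea is to give each corner a formal angle in $[0,\pi/2]$, so that the sum is $\pi$ in a triangle (with an exception along the boundary) and is $2\pi+\frac{\pi}{2n}$ around each of the $n$ inner vertices. The small excess has two effects. It forces at least five nonzero angles at each inner vertex, and it prevents the total angle at a nonempty proper subset of the inner vertices from being a multiple of $\pi/2$. Once every inner edge is the left side of a right angle, the first effect gives a 5-regular graph, and the second one shows that it is connected.

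Several ingredients are borrowed. Our closure is the triangular closure of~\cite{Fus09}, with one preliminary step and with a pentagon instead of a square. Without the excess, our angle assignments are a fractional form of the regular orientations used in~\cite{BFL-GS,Fus25}. Short separating cycles are the known obstructions to acute triangulations~\cite{Mae03,KW16}, and angle systems are commonly obtained from flow theorems, see~\cite{BS04}. Making a planar flow extremal by means of distances in the dual is classical~\cite{KNK93}, and so is the perturbation of demands that makes a transportation problem non-degenerate~\cite{Dan63}. A related uniqueness property, for spanning trees dual to arborescences, appears in~\cite[Sec.~10]{Kal13}. None of these results is assumed here.

\medskip

\noindent{\bf Outline.} Section~\ref{sec:def} sets the conventions. In Section~\ref{sec:frames} we define certain orientations of triangulations, called \emph{frames}, and show that framed triangulations correspond to leg-balanced 5-regular trees (Proposition~\ref{prop:closure}). In Section~\ref{sec:5c} we use angles to show that a triangulation has a frame if and only if it is a 5c-triangulation, and that the frame is unique (Proposition~\ref{prop:frame}). Theorem~\ref{theo:main} is the conjunction of these two propositions. Section~\ref{sec:remarks} has an example and a comparison with~\cite{Fus25}.

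\section{Definitions on triangulations and trees}\label{sec:def}

Maps are drawn in the plane and taken up to deformation; loops and multiple edges are allowed. Vertices, edges and corners are \emph{outer} if they are incident to the unbounded face, and \emph{inner} otherwise. Looking from a vertex into one of its corners, one sees the \emph{left side} and the \emph{right side} of the corner. Thus the right side follows the left side in clockwise order around the vertex.

A \emph{5-triangulation} is a map whose outer face is bounded by a simple 5-cycle, whose inner faces have degree $3$, and in which every inner edge has at least one inner end. Its number of inner vertices is always denoted by $n$; note that $n\geq1$. By the Euler relation,
\begin{equation}\label{eq:euler}
\text{a cycle of length $k$ that encloses $m$ vertices encloses $2m+k-2$ faces.}
\end{equation}
So there are $2n+3$ inner faces and $3n+2$ inner edges. The five inner faces along the outer edges are called \emph{border faces}. Each of them has one corner at an inner vertex, and each of the other $2n-2$ inner faces has at least two.

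As in~\cite{BFL23}, the 5c-triangulations with $n\geq1$ can be described as \emph{the 5-triangulations in which every cycle enclosing a vertex has length at least $5$}. Indeed, a loop or a 2-cycle always encloses a vertex by~\eqref{eq:euler}; a cycle of length at most $4$ always has an outer vertex in its exterior; and a chord of the pentagon would create a 3-cycle or a 4-cycle enclosing a vertex.

In a plane tree we view the legs as dangling half-edges. A 5-regular tree with $n$ nodes has $n-1$ inner edges and $3n+2$ legs.

\section{Framed triangulations and leg-balanced trees}\label{sec:frames}

\subsection{Frames}
Consider an orientation of the edges of a 5-triangulation $M$ such that the outer cycle is directed clockwise, every inner edge starts at an inner vertex, and no inner face has a directed contour. Each inner face then has a unique corner with two outgoing sides, its \emph{source}, which is at an inner vertex. We write the face as $(u,v,z)$, listing its corners clockwise from the source $u$, and we use the same letters for the vertices at these corners (see Figure~\ref{fig:faces}).

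The edge $u\to v$ has the face on its right. The edge $u\to z$ has the face on its left, and is called its \emph{base}. If the third edge is directed $z\to v$, then it also has the face on its left, and is called its \emph{hypotenuse}. Hence every inner edge is either the base or the hypotenuse of the face on its left, and not both. The orientation is a \emph{frame} if:
\begin{itemize}
\item[{\bf F1}:] the hypotenuses form a tree $T$ whose vertices are the inner vertices of $M$;
\item[{\bf F2}:] every inner vertex $x$ satisfies $\outdeg(x)+\deg_T(x)=5$.
\end{itemize}

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[>=stealth,scale=1.15,
  vx/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}
\node[vx,label=left:$u$] (u) at (0,0) {};
\node[vx,label=above:$v$] (v) at (1.3,2) {};
\node[vx,label=right:$z$] (z) at (2.6,0) {};
\draw[->] (u)--(v); \draw[->] (v)--(z);
\draw[->] (u)--node[below]{\small base}(z);
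\node at (0.45,0.25) {\small $1$};
\node at (1.3,1.5) {\small $1$};
\node at (2.15,0.25) {\small $0$};
\end{scope}
\begin{scope}[xshift=3.8cm]
\node[vx,label=left:$u$] (u) at (0,0) {};
\node[vx,label=above:$v$] (v) at (1.3,2) {};
\node[vx,label=right:$z$] (z) at (2.6,0) {};
\draw[->] (u)--(v); \draw[->,very thick] (z)--(v);
\draw[->] (u)--node[below]{\small base}(z);
\node at (0.45,0.25) {\small $1$};
\node at (1.3,1.42) {\small $\frac kn$};
\node at (1.92,0.27) {\small $\frac{n-k}n$};
\end{scope}
\begin{scope}[xshift=7.6cm]
\node[vx,label=left:$u$] (u) at (0,0) {};
\node[vx,label=above:$v$] (v) at (1.3,2) {};
\node[vx,label=right:$z$] (z) at (2.6,0) {};
\draw[->] (u)--(v); \draw[->,dashed] (v)--(z);
\draw[->] (u)--node[below]{\small base}(z);
\node at (0.45,0.25) {\small $1$};
\node at (1.3,1.5) {\small $0$};
\node at (2.15,0.25) {\small $0$};
\end{scope}
\end{tikzpicture}
\end{center}
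\caption{The three kinds of inner faces in a frame. Middle: a face with a hypotenuse (bold). Right: a border face, with its outer edge dashed. The numbers are the angles of Lemma~\ref{lem:frame-angles}.}
\label{fig:faces}
\end{figure}

The \emph{successor} of an inner edge is the base of the face on its right.

\begin{lemma}\label{lem:depth}
In a frame, starting from any inner edge and taking successors, one reaches an edge that ends at an outer vertex.
\end{lemma}
\begin{proof}
Otherwise there is a periodic orbit $e_1,\ldots,e_k$ made of distinct bases whose ends are inner vertices. Their left faces are distinct, and the right face of $e_i$ is the left face of $e_{i+1}$ (indices modulo $k$). So there is a simple closed curve that crosses each $e_i$ once and meets $M$ nowhere else. This curve separates the two ends of $e_1$. But these are joined by a path of $T$, and $T$ contains no base.
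\end{proof}

The least number of steps needed in Lemma~\ref{lem:depth} is called the \emph{depth} of the edge.

\subsection{Opening and closure}
The \emph{opening} of a framed 5-triangulation $M$ is obtained as follows. Draw a parallel copy of each hypotenuse, just on its left. Then cut every inner edge of $M$ (but not the copies) so that it becomes a leg at its origin, and erase the outer cycle. By F1 and F2 the result is a 5-regular plane tree with $n$ nodes, whose inner edges are the copies.

This tree is leg-balanced. Indeed, in clockwise order, the leg of a hypotenuse comes just after the copy of that hypotenuse, while the leg of the base $u\to z$ of a face $(u,v,z)$ comes just after the leg of $u\to v$. So each copy is followed by a leg at the origin of its hypotenuse, and not at the other end.

Conversely, the \emph{closure} of a leg-balanced 5-regular plane tree $\tau$ with $n$ nodes is constructed in three steps.

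\smallskip
\noindent{\bf Step 1.} For each inner edge, erase the leg that follows one of its half-edges, and direct the edge away from that end. Now walk around the tree with the outer face on the right, thereby turning counterclockwise around the nodes. The walk meets a cyclic sequence of $2n+3$ legs and $2n-2$ sides of edges. Call a side \emph{forward} or \emph{backward} according to whether the walk follows the direction of its edge. A backward side starts from a half-edge that is followed clockwise by an inner edge. Therefore:
\begin{itemize}
\item[$(*)$] there are five more legs than sides, and each backward side is immediately preceded by a side.
\end{itemize}

\noindent{\bf Step 2.} As long as some leg is immediately followed by two sides, leading from $u$ to $v$ and from $v$ to $z$, extend this leg into an edge $u\to z$ that closes a triangle. In the cyclic sequence these three items are replaced by one forward side, so $(*)$ is preserved. By $(*)$ the first of the two sides was forward. Hence the new face has source $u$ and base $u\to z$, and it has a hypotenuse exactly when the second side was backward.

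\smallskip
\noindent{\bf Step 3.} When Step~2 stops, no two sides are consecutive. By $(*)$ all the remaining sides are forward, and exactly five legs are immediately followed by a leg. Cutting the sequence after each of these five legs splits it into five groups. Draw a clockwise pentagon around the figure, and extend the legs of each group to one of its vertices, respecting the cyclic order. On the left of each new edge $u\to z$ there appears a triangle with a directed path $u\to v\to z$. This path consists either of a side and the next leg of the group, or of the first leg of the next group and an outer edge.

\begin{prop}\label{prop:closure}
For $n\geq 1$, opening is a bijection from the framed 5-triangulations with $n$ inner vertices to the leg-balanced 5-regular plane trees with $n$ nodes. Its inverse is the closure, which does not depend on the order of the operations in Step~2.
\end{prop}
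\begin{proof}
Take any run of the closure on a tree $\tau$. It gives an oriented 5-triangulation in which the inner edges start at inner vertices and no inner face has a directed contour. Each inner edge of $\tau$ has one backward side, which is used in Step~2, and there are no other backward sides. So the hypotenuses are the inner edges of $\tau$, which is F1. Opening gives back $\tau$, the legs of the hypotenuses replacing the legs erased in Step~1. In particular F2 holds.

Now let $\tau$ be the opening of a framed 5-triangulation $M$. We show that any run of the closure on $\tau$ returns $M$. Step~1 gives the directed tree $T$, with the bases of $M$ as legs. Assume inductively that each operation of Step~2 done so far has restored a base together with its left face. Let $e$ be a base that is still cut, and let $(u,v,z)$ be its left face in $M$. The edge $u\to v$ comes just after $e$ counterclockwise around $u$, so it is the item after $e$ in the cyclic sequence, either as a leg or as a side. If it is a side, then $v$ is an inner vertex. In that case the edge $vz$ is present at $v$, since it starts at $v$ or belongs to $T$, and it is the next item. Thus $e$ is followed by two sides if and only if $uv$ and $vz$ are both uncut, and closing $e$ then restores $e$ and its left face. This completes the induction.

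Suppose that, when Step~2 stops, some base ending at an inner vertex is still cut. Choose such a base $e$ of maximal depth, with left face $(u,v,z)$. Since $z$ is inner, so is $v$; otherwise $vz$ could neither belong to $T$ nor start at $v$. Each of $uv$ and $vz$ either belongs to $T$, or ends at an inner vertex and has successor $e$, in which case it is deeper than $e$. So both are uncut and $e$ can be closed, a contradiction.

The remaining legs are therefore the edges that end at outer vertices. Let $e$ be one of them, with left face $(u,v,z)$. If $v$ is inner, then $e$ is followed by the side $u\to v$ and by the leg $v\to z$, which has the same end as $e$ in $M$. If $v$ is outer, then $e$ is followed by the leg $u\to v$, and $v$ comes just after $z$ counterclockwise on the pentagon. This is the rule of Step~3, which therefore returns $M$.
\end{proof}

\section{The frame of a 5c-triangulation}\label{sec:5c}

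\subsection{Angle assignments}
From now on the unit of angle is the right angle. An \emph{angle assignment} of a 5-triangulation is a function $\theta$ from its inner corners to $[0,1]$ such that:
\begin{itemize}
\item[{\bf A1}:] the angles at outer vertices are $0$;
\item[{\bf A2}:] the angles add up to $1$ in a border face, and to $2$ in any other inner face;
\item[{\bf A3}:] the angles add up to $4+1/n$ around each inner vertex.
\end{itemize}
A corner $c$ is \emph{square} if $\theta(c)=1$, and \emph{acute} if $0<\theta(c)<1$. No geometric realization of the angles is required.

We use Hall's theorem~\cite{Hal35} in the following form: a finite bipartite graph with two classes of equal size has a perfect matching if every subset $Y$ of the first class has at least $|Y|$ neighbours.

\begin{lemma}\label{lem:hall}
A 5-triangulation has an angle assignment if and only if it is a 5c-triangulation.
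\end{lemma}
\begin{proof}
Let $\theta$ be an angle assignment, and let $C$ be a cycle of length $k$ enclosing $m\geq 1$ vertices. The angles at these $m$ vertices add up to more than $4m$. A face inside $C$ has $j\leq 2$ sides on $C$, and contributes at most $2-j$ to this sum. The numbers $j$ add up to $k$, so~\eqref{eq:euler} gives $4m<2(2m+k-2)-k$, that is, $k\geq5$.

Conversely, consider a 5c-triangulation. For a nonempty set $S$ of inner vertices, let $t_i=t_i(S)$ be the number of inner faces with exactly $i$ vertices in $S$, so that $\sum_{x\in S}\deg(x)=t_1+2t_2+3t_3$. We claim that
\begin{equation}\label{eq:hall}
\sum_{x\in S}(\deg(x)-4)\ \geq\ t_3(S)+1,
\end{equation}
with equality when $S$ is the set of all inner vertices. The equality follows from $t_1=5$ and $t_2+t_3=2n-2$. For the inequality we may assume, by summing over components, that $S$ induces a connected graph, say with $p$ edges. Then $2p=t_2+3t_3$, and $t_3\leq p-|S|+1$ by the Euler relation. Hence
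\[
\sum_{x\in S}\deg(x)-t_3\ =\ t_1+4(p-t_3)\ \geq\ t_1+4|S|-4,
\]
and it suffices to show that $t_1\geq5$. Let $K$ be the set of edges that separate a face incident to $S$ from a face not incident to $S$. Each edge of $K$ is opposite to the vertex of $S$ in a face counted by $t_1$, so $|K|\leq t_1$. Every vertex meets an even number of edges of $K$, so $K$ splits into cycles. A generic curve from a vertex of $S$ to the outer face crosses $K$ an odd number of times, so one of these cycles encloses that vertex. Thus $|K|\geq5$, and~\eqref{eq:hall} is proved. In particular the inner vertices have degree at least $5$.

Now put $n$ tokens in each face that has three inner vertices, and create $n(\deg(x)-4)-1$ slots at each inner vertex $x$. A token may use any slot at a vertex of its face. By the equality case of~\eqref{eq:hall} there are as many tokens as slots. Given a nonempty set of tokens, let $S$ be the set of vertices of their faces. There are at most $n\,t_3(S)$ of these tokens, and by~\eqref{eq:hall} the number of slots at $S$ is at least $n\,t_3(S)+n-|S|\geq n\,t_3(S)$. So Hall's theorem matches the tokens with the slots. Give angle $1-j/n$ to a corner at an inner vertex if $j$ tokens move through it, and angle $0$ to the other corners. Then A1, A2 and A3 hold.
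\end{proof}

\subsection{Frames and square corners}
We now pass from frames to angles and back.

\begin{lemma}\label{lem:frame-angles}
Every frame $X$ has an associated angle assignment $\theta_X$, in which an inner corner is square if and only if its left side is an outgoing inner edge. In particular $\theta_X$ determines $X$.
\end{lemma}
\begin{proof}
Give angle $1$ to these corners. Each hypotenuse splits $T$ into two subtrees; in its left face, give angle $k/n$ to each of its two ends, where $k$ is the number of vertices of the subtree containing that end. Give angle $0$ to all other corners. Condition A1 is clear, and the faces are as in Figure~\ref{fig:faces}, which gives A2. Let $x$ be an inner vertex, and let $k_1,\ldots,k_d$ be the sizes of the components of $T-x$, where $d=\deg_T(x)$. By F2 the sum of the angles at $x$ is
\[
\outdeg(x)+\sum_{i=1}^d\Big(1-\frac{k_i}{n}\Big)\ =\ 5-\frac{n-1}{n}\ =\ 4+\frac1n.\qedhere
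\]
\end{proof}

An angle assignment is called \emph{tight} if every inner edge is the left side of at least one square corner. The next lemma is the main point of the proof.

\begin{lemma}\label{lem:count}
A 5-triangulation with a tight angle assignment has a frame.
\end{lemma}
\begin{proof}
Among the $2n-2$ inner faces that are not border faces, let $a$ be the number of those with exactly one square corner, and $b$ the number of those with none. These $a+b$ faces have three nonzero angles, and the others have angles $1,1,0$. The five border faces have angles $1,0,0$. So there are $4n+1-a-2b$ square corners and $4n+1+a+b$ nonzero angles. The first number is at least $3n+2$ by tightness. The second one is at least $5n$, since A3 forces at least five nonzero angles at each inner vertex. Hence
\[
a+2b\ \leq\ n-1\ \leq\ a+b.
\]
It follows that $b=0$, that $a=n-1$, and that both bounds are attained: every inner edge is the left side of exactly one square corner, and every inner vertex has exactly five nonzero angles.

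Direct each inner edge away from its square corner, which is at an inner vertex by A1, and direct the outer cycle clockwise. Walking clockwise around an inner face, we traverse an inner edge forward exactly when we start it from a square corner. So a border face, or a face with angles $1,1,0$, has two forward sides and one backward side, and has no hypotenuse. Each of the $n-1$ other inner faces has one forward side and two backward sides, and has a hypotenuse, which joins its two acute corners.

Let $S$ be the vertex set of a connected component of the graph $T$ formed by the inner vertices and the hypotenuses. The hypotenuses group the acute angles at $S$ into pairs of sum $1$. So the total angle at $S$, which is $4|S|+|S|/n$, is an integer, and $|S|=n$. Thus $T$ is connected with $n-1$ edges, which is F1. Finally an inner vertex $x$ has $\outdeg(x)$ square corners and $\deg_T(x)$ acute corners, which gives F2.
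\end{proof}

\subsection{Existence and uniqueness of the frame}

\begin{prop}\label{prop:frame}
A 5-triangulation has a frame if and only if it is a 5c-triangulation, and the frame is then unique.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:frame-angles} and~\ref{lem:hall}, only 5c-triangulations can have a frame. Let $M$ be a 5c-triangulation. We write $\ell(c)$ and $r(c)$ for the left and right sides of a corner $c$.

\smallskip
\noindent\emph{Existence.} Take an angle assignment $\theta_0$ of $M$, given by Lemma~\ref{lem:hall}. For each corner $c$ at an inner vertex, allow a move from $\ell(c)$ to $r(c)$, at cost $1-\theta_0(c)\geq0$. For an edge $e$, let $h(e)$ be the least cost of a (possibly empty) sequence of moves from $e$ to an edge with an outer end. Such a sequence exists, because $M$ is connected and one can turn around any inner vertex. For every inner corner $c$ we set
\[
\theta(c)=\theta_0(c)+h(\ell(c))-h(r(c)).
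\]
The correction vanishes at outer vertices, and telescopes around each inner vertex and each inner face, so A1, A2 and A3 still hold. The inequality $h(\ell(c))\leq 1-\theta_0(c)+h(r(c))$ gives $\theta\leq1$, and then A1 and A2 give $\theta\geq0$. So $\theta$ is an angle assignment.

If an edge $e$ has two inner ends, then the first move of a cheapest sequence from $e$ crosses a corner $c$ with $\ell(c)=e$ and $\theta(c)=1$. If $e$ joins an inner vertex $x$ to an outer vertex, then the corner at $x$ with left side $e$ is square by A1 and A2. Thus $\theta$ is tight, and Lemma~\ref{lem:count} provides a frame.

\smallskip
\noindent\emph{Uniqueness.} Suppose that $X\neq X'$ are two frames of $M$, so that $\theta_X\neq\theta_{X'}$. Put a point in each inner face. Through each corner $c$ where the two assignments differ, draw an arrow between the vertex of $c$ and the point of its face, directed toward the face if $\theta_X(c)<\theta_{X'}(c)$ and toward the vertex otherwise. The two assignments have the same sum at each vertex and in each face, so wherever an arrow enters another one leaves. Hence the arrows contain a simple directed cycle $\gamma$, which avoids the outer vertices by A1. Exchanging $X$ and $X'$ reverses all arrows, so we may assume that $\gamma$ has its interior on its left.

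The cycle $\gamma$ crosses no edge of $M$, so each edge is inside or outside $\gamma$, and the edges with an outer end are outside. At least one edge is inside, namely $\ell(c)$ for any corner $c$ where $\gamma$ goes from a vertex to a face. Moreover, if $\ell(c)$ is inside and $r(c)$ is outside, then $\gamma$ runs through $c$ from the vertex to the face, so that $\theta_X(c)<\theta_{X'}(c)\leq 1$. Thus one cannot leave the interior of $\gamma$ by moving from the left side to the right side of a square corner of $\theta_X$.

But in $X$ one gets from any inner edge to its successor by such moves. Indeed, if $(u,v,z)$ is the face on its right, one crosses the corner $u$ when the edge is $u\to v$, and the corners $v$ and $u$ when it is $v\to z$. So the successor of an edge inside $\gamma$ is inside $\gamma$, which contradicts Lemma~\ref{lem:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
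By Proposition~\ref{prop:frame}, forgetting the frame is a bijection from the framed 5-triangulations with $n$ inner vertices to the 5c-triangulations with $n+5$ vertices. By Proposition~\ref{prop:closure}, the former are in bijection with the leg-balanced 5-regular plane trees with $n$ nodes.
\end{proof}

Both directions are explicit. To go from a 5c-triangulation to its tree, match the tokens of Lemma~\ref{lem:hall} in any way, correct the angles by the distances $h$, direct each inner edge away from its square corner, and take the opening. To go back, perform Steps~1--3 and forget the orientation.

\section{Concluding remarks}\label{sec:remarks}

The following remarks are not used in the proof.

\begin{remark}
Let $M$ be the icosahedron with one vertex removed, so that $n=6$. Its inner vertices form a wheel with five spokes. In the frame, the spokes are the hypotenuses and are directed toward the hub. The hub has five angles $5/6$, and each other inner vertex has four square corners and one angle $1/6$. The tree consists of a central node adjacent to five nodes with four legs each. Writing $L$ for a leg and $S$ for a side, the cyclic sequence is $(LLLSS)^5$ after Step~1 and $(LLS)^5$ after Step~2. \hfill$\triangle$
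\end{remark}

\begin{remark}\label{rk:same}
Our bijection coincides with the one of~\cite{Fus25}, whose terminology we use here. Given the frame, put a black vertex $f$ in each inner face $(u,v,z)$, and make $u\to f$ a 1-way edge of the angular map. If the face has a hypotenuse, make $fv$ and $fz$ 2-way. If it has none and is not a border face, make $fv$ 2-way and $f\to z$ 1-way. Inner black vertices get outdegree $2$, inner white vertices get outdegree $5$, and the 2-way edges form a tree spanning the inner vertices. One passes from an inner edge of $M$ to its successor by crossing a 1-way edge from left to right, so Lemma~\ref{lem:depth} rules out clockwise circuits. This is therefore the 5c-biorientation, which is unique by~\cite[Lemma~4.1]{Fus25}. Its outgoing half-edges at white vertices are the nonzero angles, so the reduced tree of~\cite{Fus25} is our opening. \hfill$\triangle$
\end{remark}

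\begin{remark}
The matching and shortest-path computations give a polynomial-time construction of the frame. We make no claim of linear time for them; for the linear-time encoding of 5-connected triangulations we refer to~\cite{Fus25}. \hfill$\triangle$
\end{remark}

\end{document}
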